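\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\bf Short proofs of the existence of fast and slow decaying solutions for $H^{1}$-supercritical quasilinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract }
Cheng and Wei constructed fast and slow decaying positive solutions of
\[
\Delta u-\varepsilon V(x)u+u\Delta u^2+u^p=0\quad\mbox{in }\R^N,\qquad N\ge3,\quad p>\tfrac{N+2}{N-2},
\]
and described the associated zero mass problem. We give short, self-contained proofs of their three theorems. The slow decaying solutions come from one application of Schauder's theorem. The sign of $V$ keeps the potential out of the linear theory, and an exact identity replaces the reduced problem. The fast decaying solution comes from the implicit function theorem in the energy space.

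\medskip
{\small{\bf Keywords}\quad Quasilinear Schr\"odinger equations; supercritical exponent; fast and slow decay}

{\small{\bf MSC}\quad 35J20; 35J62; 35Q55}

\section{Introduction}

A standing wave $\varphi=e^{-i\omega t}u(x)$ of the quasilinear Schr\"odinger equation
\[
i\varphi_t+\Delta\varphi-(\varepsilon V(x)+\omega)\varphi+\varphi\Delta|\varphi|^2+|\varphi|^{p-1}\varphi=0,
\]
with a positive decaying amplitude, corresponds to a solution of
\begin{equation}\label{main}
\Delta u-\varepsilon V(x)u+u\Delta u^2+u^p=0,\quad u>0\ \mbox{ in }\R^N,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
We take $N\ge3$ and assume throughout that
\begin{equation}\label{V}
V>0,\qquad V\in L^\infty(\R^N),\qquad V(x)=o(|x|^{-2})\ \mbox{ as }|x|\to\infty.
\end{equation}
Solutions are understood in $W^{2,q}_{loc}$ for all $q<\infty$. They are classical if $V$ is locally H\"older continuous.

Liu, Wang and Wang \cite{LWW} and Colin and Jeanjean \cite{CJ} made such problems semilinear by a change of unknown. Put $g(t)=\sqrt{1+2t^2}$ and $G(u)=\int_0^ug$. Since $\Delta u+u\Delta u^2=g(u)\Delta G(u)$, the substitution $v=G(u)$ turns (\ref{main}) into
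\begin{equation}\label{dual}
\Delta v-\varepsilon V(x)h(v)+f(v)=0,\quad v>0\ \mbox{ in }\R^N,\qquad \lim_{|x|\to\infty}v(x)=0,
\end{equation}
where
\[
h(s)=\frac{u}{g(u)},\qquad f(s)=\frac{u_+^p}{g(u)},\qquad u=G^{-1}(s),\quad s\in\R.
\]
The function $f$ behaves like $s^p$ at zero and like $s^{(p-1)/2}$ at infinity. This produces two critical exponents, $\frac{N+2}{N-2}$ and $\frac{3N+2}{N-2}$.

A solution has \emph{fast decay} if $|x|^{N-2}u$ is bounded, and \emph{slow decay} if $|x|^{N-2}u\to\infty$ as $|x|\to\infty$. One may use $v$ in place of $u$, because $v/u\to1$ at infinity. The three theorems below are due to Cheng and Wei \cite{CW}. The first concerns the zero mass problem
\begin{equation}\label{zero}
\Delta v+f(v)=0,\quad v>0\ \mbox{ in }\R^N,\qquad \lim_{|x|\to\infty}v(x)=0,
\end{equation}
which is equivalent to (\ref{main}) with $\varepsilon=0$.

\begin{theorem}\label{T1}
Let $p>1$. Problem (\ref{zero}) has
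\begin{itemize}
\item[{\rm(1)}] no fast decaying solution if $p\le\frac{N+2}{N-2}$ or $p\ge\frac{3N+2}{N-2}$;
\item[{\rm(2)}] exactly one fast decaying radial solution if $\frac{N+2}{N-2}<p<\frac{3N+2}{N-2}$;
\item[{\rm(3)}] a slow decaying radial solution with $v(0)=d$, for every small $d>0$, if $p>\frac{N+2}{N-2}$.
\end{itemize}
\end{theorem}

\begin{remark}
Uniqueness and nondegeneracy of the solution in (2) were established by Adachi and Watanabe \cite{AW}, building on Tang \cite{T}, and are quoted in \cite{CW}. We prove both. Uniqueness is not needed for the next two theorems.
\end{remark}

\begin{theorem}\label{T2}
Let (\ref{V}) hold and let $\frac{N+2}{N-2}<p<\frac{3N+2}{N-2}$. For all small $\varepsilon>0$, problem (\ref{main}) has a fast decaying solution.
\end{theorem}

\begin{theorem}\label{T3}
Let $\varepsilon=1$ and let (\ref{V}) hold. Suppose that either
\begin{itemize}
\item[{\rm(i)}] $N\ge4$ and $p>\frac{N+1}{N-3}$, or
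\item[{\rm(ii)}] $\frac{N+2}{N-2}<p<\frac{N+1}{N-3}$ (with no upper bound if $N=3$) and $V\in L^1(\R^N)$.
\end{itemize}
Then (\ref{main}) has a continuum of pairwise distinct solutions $u_\lambda$, $0<\lambda<\lambda_0$, such that
\[
u_\lambda\le2\lambda^{\frac2{p-1}}\ \mbox{ in }\R^N,\qquad
C^{-1}\le|x|^{\frac2{p-1}}u_\lambda(x)\le C\ \mbox{ for }|x|\ge1/\lambda.
\]
In particular, $u_\lambda$ has slow decay and $u_\lambda\to0$ uniformly as $\lambda\to0$.
\end{theorem}

\begin{remark}
In case (ii), \cite{CW} makes the stronger assumption $V\le C|x|^{-\mu}$ with $\mu>N$. As in \cite{CW}, the value $p=\frac{N+1}{N-3}$ is not part of the statement.
\end{remark}

The proof of Theorem \ref{T3} in \cite{CW} follows the work of D\'avila, del Pino, Musso and Wei \cite{DPMW} on the semilinear equation; see \cite{ACGW} for a fractional version. After a scaling, one perturbs the radial solution $w$ of $\Delta w+w^p=0$. That method needs an inverse of $\Delta-V_\lambda+pw^{p-1}$, bounded uniformly as the scaled potential $V_\lambda$ concentrates, and Lipschitz estimates for every error term. In case (ii) it also needs a translation parameter, an expansion of the reduced equation and a degree argument.

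We keep the scaling, but write the solution as $U-\psi$, where $\psi\ge0$ is the Newtonian potential of the absorption term. The sign of $\psi$ gives an upper bound for free, and the error is small outside a shrinking ball. This is enough for Schauder's theorem, and only the fixed operator $\Delta+pw^{p-1}$ has to be inverted. In case (ii), translation invariance shows that the Lagrange multipliers vanish as soon as a certain average of $\nabla U$ does. We build this condition into the fixed point map, so no reduced problem remains. For Theorem \ref{T2}, working in the energy space removes the weighted linear theory and the contraction estimates of \cite{CW}. For Theorem \ref{T1}(3), a differential inequality replaces a fixed point argument.

Several ingredients are borrowed. The Pohozaev function and the comparison argument in Section 2 are those of Erbe and Tang \cite{ET,T}, and the constrained problem is that of Berestycki and Lions \cite{BL}. In Section 3, the use of reflections and of a single sign change to prove nondegeneracy is classical (see \cite{DGP,CGNT}), and the variational reduction is that of Ambrosetti and Badiale \cite{AB}. Lemma \ref{linear} is a variant of the linear theory in \cite{DPMW}, from which we take the splitting into modes and the ODE treatment of the first two. The bounded kernel of that operator is studied in \cite{GNS}. Schauder's theorem has been used for fast decaying solutions of weighted Lane--Emden equations in \cite{CHZ}. Besides textbook tools, the proofs of the three theorems quote only the Pohozaev identity, the Brezis--Kato lemma and the asymptotics of $w$. Each is stated where it is used.

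We write
\[
l=\frac{N+2}{N-2},\qquad m=\frac2{p-1},\qquad r=|x|,
\]
so that $\frac{3N+2}{N-2}=2l+1$. The space $D=D^{1,2}(\R^N)$ has the scalar product $\langle\phi,\chi\rangle=\int\nabla\phi\cdot\nabla\chi$ and the norm $\|\cdot\|$. The fundamental solution of $-\Delta$ is $\Gamma$. The relation $A\sim B$ means $C^{-1}B\le A\le CB$.

\section{Proof of Theorem \ref{T1}}

Let $F(s)=\int_0^sf$. For $s>0$ and $u=G^{-1}(s)$, direct computation gives
\[
h'(s)=g(u)^{-4},\qquad F(s)=\frac{u^{p+1}}{p+1},\qquad H(s):=\frac{NF(s)}{f(s)}=\frac{N}{p+1}\,ug(u),
\]
and
\begin{align*}
\Phi(s)&:=H'(s)-\frac{N-2}2=\frac N{p+1}\bigl(2-g(u)^{-2}\bigr)-\frac{N-2}2,\\
K(s)&:=\frac{sf'(s)}{f(s)}=\bigl(p-1+g(u)^{-2}\bigr)\int_0^1\sqrt{t^2+(1-t^2)g(u)^{-2}}\,dt.
\end{align*}
The last integral is $G(u)/(ug(u))$. Thus $\Phi$ is strictly increasing, $K$ is strictly decreasing, and $0<K<p$. Since $G(u)\ge\max\{u,u^2/2\}$, we also have
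\begin{equation}\label{growth}
h(s)\le s,\qquad f(s)\le\min\{s^p,Cs^{(p-1)/2}\},\qquad F(s)\le sf(s).
\end{equation}
If $l<p<2l+1$, then $0\le sf'(s)\le pf(s)\le Cs^l$, so $v\mapsto\int F(v)$ is of class $C^2$ on $D$.

\begin{lemma}\label{decay}
Let $l<p<2l+1$. If $0\le v\in D$ and $-\Delta v\le f(v)$ weakly, then $v\le C(1+r)^{2-N}$.
\end{lemma}

\begin{proof}
Let $\bar v\in D$ solve $-\Delta\bar v=f(v)$. Then $v\le\bar v$, so $0\le-\Delta\bar v\le C\bar v^{\,l}$. The Kelvin transform $r^{2-N}\bar v(x/r^2)$ belongs to $D$ and satisfies the same inequalities. The Brezis--Kato lemma (\cite{BK}, \cite[Lemma B.3]{S}) says that an $H^1_{loc}$ solution of $-\Delta y=by$ with $b\in L^{N/2}_{loc}$ lies in $L^q_{loc}$ for all $q<\infty$. By this and the $W^{2,q}$ estimates, both $\bar v$ and its Kelvin transform are bounded in the unit ball. The claim follows.
\end{proof}

{\bf Nonexistence.}
Let $v$ be a fast decaying solution of (\ref{zero}), and let $\eta_R=\eta(\cdot/R)$ be a standard cut-off. Then $\int f(v)\eta_R=-\int v\Delta\eta_R\le C$. Hence $f(v)\in L^1\cap L^\infty$, $F(v)\in L^1$ and $v=\Gamma*f(v)\in D$. The Pohozaev identity
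\[
\frac{N-2}2\int|\nabla v|^2=N\int F(v)
\]
holds for locally bounded solutions with $\nabla v\in L^2$ and $F(v)\in L^1$ \cite[Proposition 1]{BL}. Testing (\ref{zero}) with $H(v)\in D$ gives $\int H'(v)|\nabla v|^2=N\int F(v)$. Therefore $\int\Phi(v)|\nabla v|^2=0$. But on $(0,\infty)$ we have $\Phi>0$ if $p\le l$, and $\Phi<0$ if $p\ge2l+1$. This proves (1).

\medskip
{\bf Existence.}
Let $l<p<2l+1$. We maximize $\int F(v)$ over $\|v\|\le1$. By symmetrization, there is a maximizing sequence of nonnegative, radially nonincreasing functions $v_n$. Sobolev's inequality gives $v_n\le Cr^{-(N-2)/2}$, so by (\ref{growth})
\[
F(v_n)\le C\min\bigl\{r^{-(N-2)(p+1)/2},\ r^{-(N-2)(p+1)/4}\bigr\}\in L^1(\R^N).
\]
A subsequence converges weakly and almost everywhere. By dominated convergence its limit $v$ is a maximizer. It has norm one and satisfies $-\tau\Delta v=f(v)$ with $\tau=\int vf(v)>0$. By Lemma \ref{decay} and the strong maximum principle, $v_f(x)=v(\sqrt\tau x)$ is a smooth fast decaying radial solution of (\ref{zero}). By scaling,
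\begin{equation}\label{max}
v_f\ \mbox{ maximizes }\int F(v)\ \mbox{ on the sphere }\|v\|=\|v_f\|.
\end{equation}

{\bf Uniqueness.}
As long as a radial solution of $\Delta v+f(v)=0$ stays positive, it satisfies
\begin{equation}\label{flux}
-r^{N-1}v'(r)=\int_0^rf(v)t^{N-1}dt>0.
\end{equation}
Moreover, the function
\begin{equation}\label{P}
P=r^N\Bigl(\frac{v'^2}2+F(v)\Bigr)+r^{N-1}H(v)v'\qquad\mbox{satisfies}\qquad P'=r^{N-1}v'^2\,\Phi(v).
\end{equation}
Let $l<p<2l+1$ and let $v$ have fast decay. Then (\ref{flux}) has a finite positive limit, and $P(0)=P(\infty)=0$. Since $\Phi(v(r))$ is strictly decreasing, $P>0$ on $(0,\infty)$.

Suppose that $v_1,v_2$ are two such solutions, with $v_1(0)>v_2(0)=d$. Take $s=v_i\in(0,d)$ as the independent variable. Let $r_i(s)$ be the inverse of $v_i$, and put $k_i=|v_i'(r_i)|$ and $q_i=r_i^{N-1}k_i$. Then
\[
\frac{dq_i}{ds}=-\frac{fq_i}{k_i^2},\qquad \frac{dP_i}{ds}=-\Phi q_i,\qquad \frac d{ds}\frac{k_i^2}2=\frac{(N-1)k_i}{r_i}-f.
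\]
Hence $W=P_1-(q_1/q_2)P_2$ satisfies
\[
\frac{dW}{ds}=\frac{q_1}{q_2}\,fP_2\,(k_1^{-2}-k_2^{-2}).
\]
As $s\uparrow d$ we have $k_2\to0$ and $P_2=\int_s^d\Phi q_2=O((d-s)q_2(s))$. So $W(d-)=P_1(d)>0$. Let $(s_0,d)$ be the largest interval of this form on which $k_1>k_2$. There $W$ decreases, and so $W(s_0+)>0$.

Since $W(0+)=0$, we must have $s_0>0$. At $s_0$, then, $k_1=k_2=:k$ and $\frac d{ds}(k_1^2-k_2^2)\ge0$, which forces $r_1\le r_2$. Thus
\[
W(s_0)=q_1(r_1-r_2)\Bigl(\frac k2+\frac Fk\Bigr)\le0.
\]
This contradiction proves (2).

\medskip
{\bf Slow decay.}
Let $p>l$. For small $d>0$ we have $\Phi(d)<0$, that is, $\beta:=2H'(d)<N-2$. Let $v$ be the radial solution with $v(0)=d$. While $v>0$, (\ref{P}) gives $P<0$, and hence $r|v'|<2H(v)\le\beta v$. So $r^\beta v$ increases. Therefore $v$ never vanishes and $r^{N-2}v\to\infty$. Finally, (\ref{flux}) gives $-v'\ge rf(v)/N\ge C^{-1}rv^p$, so $v\le Cr^{-m}$. This proves (3).\qed

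\section{Proof of Theorem \ref{T2}}

In this section $l<p<2l+1$. Since $-\Delta v_f=f(v_f)\in H^1$, the functions $\partial_iv_f$ and $\partial_{ij}v_f$ belong to $D$. So does $rv_f'$, because it is $O(r^{2-N})$ and $(rv_f')'=-(N-2)v_f'-rf(v_f)$. Put $L=\Delta+f'(v_f)$.

\begin{lemma}\label{nondeg}
The kernel of $L$ in $D$ is spanned by $\partial_1v_f,\dots,\partial_Nv_f$.
\end{lemma}

\begin{proof}
Write $v=v_f$ and $Q(\chi)=\int(|\nabla\chi|^2-f'(v)\chi^2)$. The second order condition for (\ref{max}) says that $Q\ge0$ on the hyperplane $\int f(v)\chi=0$. A zero of $Q$ in this hyperplane is a constrained minimizer, so
\begin{equation}\label{null}
\int f(v)\chi=0\ \mbox{ and }\ Q(\chi)=0\quad\Longrightarrow\quad L\chi=cf(v)\ \mbox{ for some }c\in\R.
\end{equation}
Let $\phi\in D$ satisfy $L\phi=0$. Then $\phi$ is smooth. The Hessian of $v$ at $0$ is invertible, so after subtracting a combination of the $\partial_iv$ we may assume $\nabla\phi(0)=0$. We show that $\phi=0$.

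{\bf Step 1. $\phi$ is radial.}
Let $\sigma$ be the reflection in a hyperplane $x\cdot e=0$, and put $\chi=\operatorname{sign}(x\cdot e)\,|\phi-\phi\circ\sigma|\in D$. This function is odd under $\sigma$, and $Q(\chi)=Q(\phi-\phi\circ\sigma)=0$. So (\ref{null}) applies, and $c=0$ by oddness. In the half-space $x\cdot e>0$ the function $\chi$ is nonnegative and superharmonic, and $\nabla\chi(0)=0$. Hopf's lemma gives $\chi=0$. As $e$ is arbitrary, $\phi$ is radial.

{\bf Step 2. $\phi$ vanishes.}
We have $L(rv')=-2f(v)$ and $Lv=(K(v)-1)f(v)$. Testing with $\phi$ gives
\begin{equation}\label{orth}
\int f(v)\phi=\int K(v)f(v)\phi=0.
\end{equation}
Suppose $\phi\ne0$. By ODE uniqueness, $\phi(0)\neq0$ and the zeros of $\phi$ are simple. By (\ref{orth}) there is a first zero $r_1$.

If there were a second zero $r_2$, some nonzero combination $\chi$ of $\phi1_{\{r<r_1\}}$ and $\phi1_{\{r_1<r<r_2\}}$ would satisfy the hypotheses of (\ref{null}). Since $\chi=0$ for $r>r_2$, we would get $c=0$, and then $\chi=0$ by ODE uniqueness. So $\phi$ changes sign exactly at $r_1$. The same is true of $K(v)-K(v(r_1))$. Hence $\int[K(v)-K(v(r_1))]f(v)\phi\ne0$, contrary to (\ref{orth}).
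\end{proof}

We now prove Theorem \ref{T2}. For $v\in D$ put
\[
I_\varepsilon(v)=\frac12\|v\|^2-\int F(v)+\varepsilon J(v),\qquad J(v)=\frac12\int V\,G^{-1}(v)^2,
\]
and let $v_\xi=v_f(\cdot-\xi)$. Let $J_R$ be the part of $J$ coming from $|x|<R$. Since $h'$ is bounded and continuous, $J_R\in C^2(D)$. Clearly $J_R(v_\xi)\to0$ as $|\xi|\to\infty$. By (\ref{V}) and Hardy's inequality, $J_R$ and its first two derivatives converge uniformly on bounded sets as $R\to\infty$. Hence $J\in C^2(D)$ and $J(v_\xi)\to0$ as $|\xi|\to\infty$. As $J(v_f)>0$, we can fix $R$ with
\begin{equation}\label{gap}
\max_{|\xi|=R}J(v_\xi)<J(v_f).
\end{equation}

Consider the following system for $(\phi,c)\in D\times\R^N$:
\begin{equation}\label{LS}
\nabla I_\varepsilon(v_\xi+\phi)=\sum_ic_i\,\partial_iv_\xi,\qquad \langle\phi,\partial_iv_\xi\rangle=0\quad(1\le i\le N).
\end{equation}
It is of class $C^1$ in $(\varepsilon,\xi,\phi,c)$, and $(\phi,c)=(0,0)$ solves it when $\varepsilon=0$. The operator $I_0''(v_\xi)$ is self-adjoint, and it is a compact perturbation of the identity because $f'(v_f)\in L^{N/2}$. By Lemma \ref{nondeg}, the linearization of (\ref{LS}) in $(\phi,c)$ is therefore invertible. For $|\xi|\le R$ and small $\varepsilon$, the implicit function theorem gives a solution that is $C^1$ in $(\varepsilon,\xi)$ and satisfies $\|\phi\|\le C\varepsilon$. Since $I_0'(v_\xi)=0$,
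\[
M(\xi):=I_\varepsilon(v_\xi+\phi)=I_0(v_f)+\varepsilon J(v_\xi)+O(\varepsilon^2)\qquad\mbox{uniformly for }|\xi|\le R.
\]
By (\ref{gap}), $M$ has an interior maximum point when $\varepsilon>0$ is small. At that point, differentiating the constraints in (\ref{LS}), we find
\[
0=\partial_{\xi_j}M=\sum_ic_i\langle\partial_iv_\xi,\,\partial_{\xi_j}\phi-\partial_jv_\xi\rangle
=\sum_ic_i\langle\partial_{ij}v_\xi,\phi\rangle-\|\partial_1v_f\|^2c_j.
\]
The last sum is $O(\varepsilon|c|)$, so $c=0$.

Thus $v=v_\xi+\phi$ is a nonzero critical point of $I_\varepsilon$. Testing with $\min\{v,0\}$ gives $v\ge0$. Then $-\Delta v\le f(v)$, and Lemma \ref{decay} gives $v\le C(1+r)^{2-N}$. By elliptic regularity and the strong maximum principle, $v$ is a positive solution of (\ref{dual}).\qed

\section{Proof of Theorem \ref{T3}}

Here $p>l$, that is, $2m<N-2$. Case (i) corresponds to $2m<N-3$, and case (ii) to $2m>N-3$.

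Let $w$ be the radial solution of $\Delta w+w^p=0$ with $w(0)=1$. It is classical \cite{JL,GNW} that, for $p>l$, the function $w$ is positive and decreasing, and
\begin{equation}\label{w}
r^2w^{p-1}\to m(N-2-m)\qquad\mbox{as }r\to\infty.
\end{equation}
Put $z=-w'$. From (\ref{w}) and $r^{N-1}z=\int_0^rw^pt^{N-1}dt$ we get
\[
w\sim(1+r)^{-m},\qquad z\sim r(1+r)^{-m-2},\qquad z\ge rw^p/N.
\]
Integrating the last inequality gives $(p-1)r^2w^{p-1}<2N$. The left side tends to $2(N-2-m)$, so its supremum is also less than $2N$. Hence there is $\theta<1$ such that
\begin{equation}\label{theta}
pw^p\le\theta\,\bigl(w^p+2Nr^{-2}w\bigr).
\end{equation}

We measure errors in the norm
\[
\|E\|_*=\sup_{x\ne0}\frac{|E(x)|}{(1+r^{-1/2})\,w^p}.
\]
The factor $r^{-1/2}$ makes a bounded error small if it is supported near the origin. Fix a nonzero, radially nonincreasing $\zeta\in C_c^\infty(\R^N)$. Then $\int\partial_i\zeta\,\partial_jw=\kappa\delta_{ij}$ with $\kappa>0$. In case (i) put $c(E)=0$. In case (ii) define $c(E)\in\R^N$ by
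\begin{equation}\label{c}
\int\bigl(E+c(E)\cdot\nabla\zeta\bigr)\nabla w=0.
\end{equation}
This integral converges because $2m+3>N$, and $|c(E)|\le C\|E\|_*$.

\begin{lemma}\label{linear}
If $\|E\|_*<\infty$, there is a unique $\phi=TE\in C^1(\R^N)$ such that
\begin{equation}\label{lin}
-\Delta\phi=pw^{p-1}\phi+E+c(E)\cdot\nabla\zeta,\qquad \phi=O(w),\qquad\phi(0)=0,\quad\nabla\phi(0)=0.
\end{equation}
It satisfies $|\phi|/w+|\nabla\phi|\le C\|E\|_*$. If $E_n\to E$ pointwise and $\|E_n\|_*$ is bounded, then $TE_n\to TE$ in $C^1_{loc}$.
\end{lemma}

\begin{proof}
We may assume $\|E\|_*\le1$. Write
\[
E+c(E)\cdot\nabla\zeta=E_0(r)+\sum_{i=1}^NE_i(r)\frac{x_i}r+E^\perp,
\]
where $E^\perp$ is orthogonal to the affine functions on every sphere about $0$. Each piece has norm at most $C$. Decompose $\phi$ in the same way. The equation splits, and we show that each part has exactly one admissible solution.

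{\bf Step 1. Mode $0$.}
The radial equation has a unique solution with $\phi_0(0)=\phi_0'(0)=0$, and $|\phi_0'|\le Cr^{1/2}$ on $[0,1]$. In the variable $t=\log r\ge0$, the function $y=r^m\phi_0$ solves
\[
\ddot y+(N-2-2m)\dot y+\bigl[pr^2w^{p-1}-m(N-2-m)\bigr]y=-r^{m+2}E_0=O(1).
\]
The damping coefficient is positive, and the bracket tends to $2(N-2-m)>0$. So the limiting equation is exponentially stable. Variation of constants and Gronwall's inequality give $|y|\le C$. Thus $|\phi_0|\le Cw$.

{\bf Step 2. Mode $1$.}
The homogeneous solutions that are bounded at $0$ are the multiples of $z$, and $z'(0)\ne0$. So the only solution that is $o(r)$ at $0$ is
\[
\phi_i(r)=-z(r)\int_0^r\frac1{z(s)^2s^{N-1}}\int_0^sz(t)E_i(t)\,t^{N-1}dt\,ds.
\]
For $s\le1$ the inner integral is $O(s^{N+1/2})$. For $s\ge1$ it is $O(s^{N-3-2m})$. This is immediate in case (i). In case (ii) it holds because (\ref{c}) lets us replace $\int_0^s$ by $-\int_s^\infty$. The outer integrand is therefore $O(1+s^{-1/2})$, and $|\phi_i|\le C(r+r^{1/2})z\le Cw$.

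{\bf Step 3. All higher modes.}
Let $[\chi](r)$ be the norm of $\chi(r\,\cdot)$ in $L^2(S^{N-1})$. On the coefficient of a spherical harmonic of degree $k$, convolution with $\Gamma$ acts as the integral operator with kernel
\[
\gamma_k(r,s)=\frac{s^{N-1}}{2k+N-2}\,\frac{\min\{r,s\}^k}{\max\{r,s\}^{k+N-2}}.
\]
These kernels decrease with $k$. If $\chi$ has no modes $0$ and $1$, Parseval's identity and Minkowski's inequality thus give
\[
[\Gamma*\chi](r)\le\int_0^\infty\gamma_2(r,s)\,[\chi](s)\,ds.
\]
Furthermore,
\[
\int_0^\infty\gamma_2(r,s)\bigl(w^p+2Ns^{-2}w\bigr)ds=w(r).
\]
Indeed, both sides are bounded radial solutions of $(-\Delta+2Nr^{-2})y=w^p+2Nr^{-2}w$ for $r>0$, and the homogeneous solutions are spanned by $r^2$ and $r^{-N}$.

Consider the Banach space of functions without modes $0$ and $1$, with the norm $\operatorname{ess\,sup}[\chi]/w$. By (\ref{theta}), the operator $\chi\mapsto\Gamma*(pw^{p-1}\chi)$ has norm at most $\theta$ on this space. Also $[E^\perp]\le Cr^{-2}w$, so $[\Gamma*E^\perp]\le Cw$. Hence
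\[
\phi^\perp=\Gamma*(pw^{p-1}\phi^\perp+E^\perp)
\]
has a unique solution in this space, and $[\phi^\perp]\le Cw$. By Liouville's theorem, the higher-mode part of any solution of (\ref{lin}) satisfies this integral equation.

{\bf Step 4. Pointwise bounds.}
The sum $\phi$ of the three parts solves the equation in distributions, and $[\phi]\le Cw$. Apply the interior $W^{2,q}$ estimates with $q=3N/2$ on $B_2(0)$ and, after scaling, on $B_{|x|/2}(x)$ for $|x|\ge1$. They give $\phi\in C^1$, $|\phi|\le Cw$ and $|\nabla\phi|\le C$. Since the modes $0$ and $1$ are $o(r)$ at the origin, $\phi(0)=0$ and $\nabla\phi(0)=0$.

The same estimates make $TE_n$ precompact in $C^1_{loc}$. As $c(E_n)\to c(E)$, every limit solves (\ref{lin}) and so equals $TE$.
\end{proof}

We turn to the nonlinear problem. The function $\lambda^mv(\lambda x)$ solves the equation in (\ref{dual}) with $\varepsilon=1$ exactly when
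\begin{equation}\label{scaled}
\Delta v-V_\lambda h_\lambda(v)+f_\lambda(v)=0,
\end{equation}
where
\[
V_\lambda(x)=\lambda^{-2}V(x/\lambda),\qquad h_\lambda(s)=\lambda^{-m}h(\lambda^ms),\qquad f_\lambda(s)=\lambda^{-mp}f(\lambda^ms).
\]
For $0<s\le2$ the ratios $h_\lambda(s)/s$ and $f_\lambda(s)/s^p$ are at most $1$, and they tend to $1$ uniformly as $\lambda\to0$.

Let $\Psi_\lambda=2\Gamma*(V_\lambda w)$. By (\ref{V}),
\[
\sup_x|x|^{m+2}V_\lambda(x)w(x)=\sup_y|y|^2V(y)\,|\lambda y|^mw(\lambda y)\to0\qquad\mbox{as }\lambda\to0,
\]
because $r^mw$ is bounded and vanishes at $r=0$. Since $\Gamma*r^{-m-2}=r^{-m}/(m(N-2-m))$, it follows that
\begin{equation}\label{Psi}
\Psi_\lambda\le o(1)\,r^{-m}.
\end{equation}
For fixed $\lambda$, the function $\Psi_\lambda$ is also bounded.

Let $0<\delta\le\frac14$. In $C_0(\R^N)^2$, with the supremum norm, consider the closed convex set
\[
\Sigma=\{(\phi,\psi):\ |\phi|\le\delta w,\ \ 0\le\psi\le\Psi_\lambda\}.
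\]
From now on $C$ is independent of $\delta$ and $\lambda$, and $o(1)$ tends to zero as $\lambda\to0$, uniformly on $\Sigma$. For $(\phi,\psi)\in\Sigma$ define
\[
U=w+\phi,\qquad v=U-\psi,\qquad \rho=V_\lambda h_\lambda(v_+),\qquad E=f_\lambda(v)-w^p-pw^{p-1}\phi.
\]
Since $\psi\ge0$, we have $0\le v_+\le U\le2w$. Hence
\begin{equation}\label{rho}
0\le\rho\le2V_\lambda w,\qquad 0\le\Gamma*\rho\le\Psi_\lambda.
\end{equation}
Next, write
\[
E=\bigl[f_\lambda(v)-v_+^p\bigr]+\bigl[v_+^p-U^p\bigr]+\bigl[U^p-w^p-pw^{p-1}\phi\bigr].
\]
In absolute value, the first bracket is at most $o(1)w^p$ and the third at most $C\delta^2w^p$. The second is at most $Cw^p\min\{1,\Psi_\lambda/w\}$. By (\ref{Psi}), this minimum tends to zero uniformly outside any neighbourhood of the origin. Therefore
\begin{equation}\label{E}
\|E\|_*\le C\delta^2+o(1).
\end{equation}

{\bf The case $p>\frac{N+1}{N-3}$.}
Define
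\[
\mathcal A(\phi,\psi)=(TE,\ \Gamma*\rho).
\]
Fix $\delta$ small, and then let $\lambda$ be small. By Lemma \ref{linear}, (\ref{rho}) and (\ref{E}), $\mathcal A$ maps $\Sigma$ into itself. For fixed $\lambda$ the functions in its image are uniformly bounded, are uniformly Lipschitz and tend to zero uniformly at infinity. So the image is precompact. The map is continuous by Lemma \ref{linear} and dominated convergence. Schauder's theorem gives a fixed point, which satisfies
\begin{equation}\label{fixed}
-\Delta U=f_\lambda(v)+c\cdot\nabla\zeta,\qquad \psi=\Gamma*\rho,\qquad U(0)=1,
\end{equation}
with $c=c(E)$. In the present case $c=0$ by definition.

\medskip
{\bf The case $\frac{N+2}{N-2}<p<\frac{N+1}{N-3}$.}
We first show that $\rho$ concentrates at the origin. Since $V\in L^1\cap L^\infty$, there is $R>0$ such that $2(\Gamma*V)(y)\le\frac14$ for $|y|\ge R$. As $w\le1$, we have $\Psi_\lambda(x)\le2(\Gamma*V)(x/\lambda)$. For small $\lambda$ it follows that $v\ge\frac34w-\frac14\ge\frac14$ on $R\lambda<|x|<2R\lambda$. Hence, for each fixed $\eta>0$,
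\[
\int\rho\ge\frac{\lambda^{N-2}}8\int_{R<|y|<2R}V>0,\qquad
\int_{|x|>\eta}\rho\le2\lambda^{N-2}\int_{|y|>\eta/\lambda}V=o(\lambda^{N-2}).
\]
So the probability measures $d\nu=\rho\,dx/\!\int\rho$ concentrate at $0$, uniformly on $\Sigma$. The gradient and the Hessian $\nabla^2w$ of $w$ are bounded and continuous, so
\[
\int\nabla w\,d\nu=o(1),\qquad\int\nabla^2w\,d\nu=-\frac1N\,\mathrm{Id}+o(1).
\]
Consequently there is a unique $a=a(\phi,\psi)\in\R^N$ with
\[
\int\nabla\bigl(w+TE+a\cdot\nabla w\bigr)\,d\nu=0.
\]
By Lemma \ref{linear}, (\ref{E}) and dominated convergence, $|a|\le C\delta^2+o(1)$ and $a$ is continuous on $\Sigma$. This time define
\[
\mathcal A(\phi,\psi)=(TE+a\cdot\nabla w,\ \Gamma*\rho).
\]
Since $|\nabla w|\le Cw$, Schauder's theorem applies as before. The function $a\cdot\nabla w$ lies in the kernel of $\Delta+pw^{p-1}$ and vanishes at $0$. So the fixed point satisfies (\ref{fixed}), and in addition
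\begin{equation}\label{balance}
\int\rho\,\nabla U=0.
\end{equation}

We claim that (\ref{balance}) forces $c=0$. For functions $\alpha_1,\alpha_2=O((1+r)^{-m-2})$ put
\[
B(\alpha_1,\alpha_2)=\int\alpha_1\nabla(\Gamma*\alpha_2)=\iint\alpha_1(x)\,\nabla\Gamma(x-y)\,\alpha_2(y)\,dx\,dy.
\]
This converges absolutely, because $|\nabla\Gamma|*|\alpha_2|=O((1+r)^{-m-1})$ and $2m+3>N$. Since $\nabla\Gamma$ is odd, $B$ is antisymmetric. Both $\rho$ and $\alpha=-\Delta U$ have the required decay, and $U=\Gamma*\alpha$ by Liouville's theorem. Thus
\[
\int\alpha\nabla v=B(\alpha,\alpha)-B(\alpha,\rho)=B(\rho,\alpha)=\int\rho\,\nabla U=0.
\]
Moreover, $f_\lambda(v)\nabla v$ is the gradient of $\int_0^vf_\lambda=O(r^{-2m-2})$, and $2m+2>N-1$. So $\int f_\lambda(v)\nabla v=0$. Subtracting and using (\ref{fixed}), we obtain
\[
\sum_ic_i\int\partial_i\zeta\,\partial_jv=0\qquad(1\le j\le N).
\]
By (\ref{Psi}), the matrix of this system is
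\[
\int\partial_i\zeta\,\partial_jv=\kappa\delta_{ij}-\int(\phi-\psi)\,\partial_{ij}\zeta=\kappa\delta_{ij}+O(\delta)+o(1).
\]
It is invertible when $\delta$ and $\lambda$ are small. Hence $c=0$.

\medskip
{\bf Conclusion in both cases.}
By (\ref{fixed}) with $c=0$,
\[
\Delta v=V_\lambda h_\lambda(v_+)-f_\lambda(v).
\]
So $v$ is harmonic on $\{v<0\}$. It tends to zero at infinity, and hence $v\ge0$. By (\ref{Psi}), $v\ge w/2$ for $r\ge1$ when $\lambda$ is small. Since $\Delta v\le V_\lambda v$, the strong maximum principle gives $v>0$. Thus $v$ solves (\ref{scaled}), and $v\le2w$.

Put $v_\lambda(x)=\lambda^mv(\lambda x)$ and $u_\lambda=G^{-1}(v_\lambda)$. Then $u_\lambda$ solves (\ref{main}), $u_\lambda\le v_\lambda\le2\lambda^m$, and
\[
u_\lambda(x)\sim\lambda^mw(\lambda x)\sim|x|^{-m}\qquad\mbox{for }|x|\ge1/\lambda.
\]
Finally, $(\Gamma*f(v_\lambda))(0)=\lambda^mU(0)=\lambda^m$. So different values of $\lambda$ give different solutions, and Theorem \ref{T3} is proved.\qed

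\end{document}
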